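# Automatic maximality without linearity, and a converse to the Brezis–Browder theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simons proved that if a closed linear relation in a Banach space and its adjoint are monotone, then both are maximally monotone and the relation is of type (NI). We extend this theorem to closed nonlinear sets, in his full setting of Banach SN spaces with SN duals. We also weaken its hypotheses and replace maximality of the adjoint by an exact duality formula. For linear relations, we show that all iterated adjoints are automatically of type (NI), and we prove an index formula. Finally, we show that every nonreflexive Banach space carries a maximally monotone linear relation that is not of type (D), which answers a question of Borwein.

## 1. Setting and known results

All Banach spaces are real and nonzero. As in [13], $B$ is a Banach SN space with an SN dual. This means that we are given symmetric linear maps $L:B\to B^*$ and $\widetilde L:B^*\to B^{**}$, of norm at most 1, with $\langle Lb,\widetilde Lc\rangle=\langle b,c\rangle$ for all $b\in B$ and $c\in B^*$. Put
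$$q(b)=\tfrac12\langle b,Lb\rangle,\qquad p(c)=\tfrac12\langle c,\widetilde Lc\rangle .$$
Then
$$p(Lb+c)=q(b)+\langle b,c\rangle+p(c),\tag{1}$$
$$|q(b)|\le\tfrac12\|b\|^2,\qquad |p(c+e)-p(c)|\le\|c\|\|e\|+\tfrac12\|e\|^2 .\tag{2}$$

A nonempty set $A\subset B$ is *positive* ("$L$-positive" in [13]) if $q(a-a')\ge0$ for all $a,a'\in A$. It is *maximally positive* if, in addition, it has no proper positive extension. It is *of type (NI)* if
$$\inf_{a\in A}p(La-c)\le0\quad\text{for every }c\in B^*.$$
The annihilator of a linear subspace $A$ is denoted by $A^0$.

The main example is $B=E\times E^*$ with the $\ell^2$-sum norm, where
$$L(x,x^*)=(x^*,\widehat x),\qquad q(x,x^*)=\langle x,x^*\rangle,\qquad p(y^*,y^{**})=\langle y^*,y^{**}\rangle .$$
Here positive means monotone. For maximally monotone sets, type (NI) is equivalent to Gossez's type (D) [11]. We write the adjoint of a linear subspace $A$ as
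$$A^\dagger=\{(y^*,y^{**}):(y^*,-y^{**})\in A^0\}\subset E^*\times E^{**}.$$
This is Simons's $A^{\rm T}$ with the factors interchanged. It is monotone exactly when $p\le0$ on $A^0$.

**Theorem S** (Simons [13, Theorem 5.9]). *Let $A\subset B$ be a closed positive linear subspace with $p\le0$ on $A^0$. Then:*

* *(a) $A$ is maximally positive;*
* *(b) if $p(c-n)\le0$ for all $n\in A^0$, then $c\in A^0$;*
* *(c) $A$ is of type (NI).*

In $E\times E^*$, part (b) says that $A^\dagger$ is maximally monotone. The strongest related results known to me are the following.

* **Linear relations.** Brezis and Browder [4] proved that, for reflexive $E$, a closed monotone subspace is maximal if and only if its adjoint is monotone. Parts (a) and (c) in $E\times E^*$ are due to Bauschke, Borwein, Wang and Yao [1]. Simons later recast the theorem in terms of quasidensity [14, 15], including a version for SN spaces without duals, which are not considered here. All these results assume that $A$ is linear.
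* **Nonlinear operators.** Chieu, Lee, Mordukhovich and Nghia [6, Theorem 3.2] proved that a closed operator on a *Hilbert* space is maximally monotone if and only if it is hypomonotone and its regular coderivatives are positive semidefinite. The local version in [10] is also for Hilbert spaces.
* **Necessity of reflexivity.** Borwein [3] asked whether there is a nonreflexive space on which every maximally monotone operator is of type (D). No such space contains $c_0$, $\ell^1$, the James space or its dual [2].

## 2. New results

We first need a nonlinear substitute for $A^0$. For a nonempty weak\* compact convex set $K\subset B^*$, put $m_K(b)=\min_{k\in K}\langle b,k\rangle$. Call $K$ *normal to $A$ at $a\in A$* if, for each $\varepsilon>0$,
$$m_K(a'-a)\le\varepsilon\|a'-a\|\quad\text{for all }a'\in A\text{ sufficiently near }a.$$
Thus $\{n\}$ is normal exactly when $n$ is a Fréchet normal. Let $\mathcal N(A)$ be the family of sets that are normal to $A$ at some point. Our dual condition is
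$$\inf_Kp\le0\quad\text{for every }K\in\mathcal N(A).\tag{N}$$
For a closed linear subspace, (N) says precisely that $p\le0$ on $A^0$ (Lemma 7).

Call $A$ *hypopositive* if for each $a'\in A$ there is $\theta<1$ such that
$$q(a-a')\ge-\tfrac\theta2\|a-a'\|^2\quad\text{for all }a\in A.$$
For $c\in B^*$ define
$$D_A(c)=\sup_{K\in\mathcal N(A)}\ \inf_{k\in K}p(c-k),\qquad
S_A(c)=\sup_{t\ge0,\ a,a'\in A}\big[t\langle a-a',c\rangle-t^2q(a-a')\big].$$

**Theorem 1.** *For a nonempty closed set $A\subset B$, the following are equivalent.*

* *(i) $A$ is hypopositive and satisfies (N).*
* *(ii) $A$ is maximally positive and of type (NI).*
* *(iii) $A$ is positive and $D_A=S_A$ on $B^*$.*

*In that case $D_A(c)\ge\frac12\operatorname{Lip}(c|_A)^2$ for every $c\in B^*$, where $\operatorname{Lip}$ denotes the Lipschitz constant.*

When $A$ is linear, the last two assertions give
$$\sup_{n\in A^0}p(c-n)=\sup_{a\in A}\big[\langle a,c\rangle-q(a)\big]\ge\tfrac12\operatorname{dist}(c,A^0)^2 .\tag{3}$$
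Hence Theorem 1 contains all of Theorem S. Linearity is removed, positivity becomes a conclusion, and (b) becomes an identity.

The constant $\frac12$ in (3) is attained by the diagonal of $\mathbb R\times\mathbb R$. The restriction $\theta<1$ is also sharp, since $A=E\times E^*$ satisfies (N) and the hypopositivity inequality with $\theta=1$.

For maximality alone, the dual hypothesis can be weakened.

**Theorem 2.** *Let $A\subset B$ be closed and positive, and let $0\le\theta<\frac13$. Suppose that*
$$\inf_{k\in K}\big[p(k)-\tfrac\theta2\|k\|^2\big]\le0\quad\text{for every }K\in\mathcal N(A).$$
*Then $A$ is maximally positive.*

In particular, a closed monotone subspace of $E\times E^*$ is maximal as soon as $\langle y^*,y^{**}\rangle\ge-r\|y^{**}\|^2$ on $A^\dagger$ for *some* finite $r$. To see this, multiply the norm of $E$ by a large constant and use Lemma 7. This covers every bounded monotone linear operator, including those not of type (NI), to which Theorem S cannot apply. I do not claim that $\frac13$ is optimal.

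Next we determine exactly when single normal vectors suffice. An operator $T:E\rightrightarrows E^*$ is *hypomonotone* if, for some $r\ge 0$, we have $\langle x-y,x^*-y^*\rangle\ge-r\|x-y\|^2$ on its graph. Its *regular coderivatives are positive semidefinite* if $p(n)\le0$ for every Fréchet normal $n$ to its graph.

**Corollary 3.** *Let $E$ and $E^*$ be Asplund spaces (for example, let $E$ be reflexive). An operator $T:E\rightrightarrows E^*$ with nonempty closed graph is maximally monotone of type (NI) if and only if it is hypomonotone and its regular coderivatives are positive semidefinite. This equivalence fails whenever $E$ or $E^*$ is not Asplund.*

For linear relations, the conclusion about the adjoint can be strengthened further.

**Theorem 4.** *Let $A\subset E\times E^*$ be a closed linear subspace such that $A$ and $A^\dagger$ are monotone. Then all the iterated adjoints*
$$A^\dagger\subset E^*\times E^{**},\qquad A^{\dagger\dagger}\subset E^{**}\times E^{***},\qquad\dots$$
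*are maximally monotone of type (NI).*

By contrast, the Gossez extension to $E^*\times E^{**}$ of a linear operator of type (NI) need not be of type (NI) [5, 15].

Finally, for a closed positive linear subspace $A$, let $\kappa(A)$ be the supremum of the dimensions of the finite-dimensional subspaces of $A^0$ on which $p$ is positive definite. All dimensions are taken in $\{0,1,2,\dots,\infty\}$. The dual hypothesis of Theorem S is $\kappa(A)=0$.

**Theorem 5.**

*(a) If $A\subset M$ are closed positive linear subspaces of $B$, then*
$$\kappa(A)=\kappa(M)+\dim(M/A).$$

*(b) For every Banach space $E$,*
$$\sup\{\kappa(M):M\subset E\times E^*\text{ is linear and maximally monotone}\}=\dim(E^{**}/E).$$

This gives the converse of the Brezis–Browder theorem and a negative answer to Borwein's question.

**Corollary 6.** *For a Banach space $E$, the following are equivalent.*

* *(i) $E$ is reflexive.*
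* *(ii) Every maximally monotone linear subspace of $E\times E^*$ has a monotone adjoint.*
* *(iii) Every maximally monotone subset of $E\times E^*$ is of type (NI), equivalently of type (D).*

To my knowledge these results are new, apart from the special cases credited in Section 1 and the Hilbert space case of Theorem 5, which is classical Krein space geometry.

## 3. Producing normal sets

We use Ekeland's principle [7] in the following form. Let $h$ be lower semicontinuous and bounded below on a closed set $A$. Let $a_0\in A$ with $h(a_0)<\infty$, and let $\varepsilon>0$. Then there is $a\in A$ such that
$$h(a)+\varepsilon\|a-a_0\|\le h(a_0),\qquad a\text{ minimizes }h+\varepsilon\|\cdot-a\|\text{ on }A.$$

Translating $A$, or dilating it by a positive factor, does not change $\mathcal N(A)$, $D_A$ or $S_A$. These operations also preserve positivity, hypopositivity, maximality and type (NI). Moreover, if $K\in\mathcal N(A)$ and $t>0$, then $tK\in\mathcal N(A)$.

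**Lemma 7.** *If $A$ is a closed linear subspace, a weak\* compact convex set $K$ belongs to $\mathcal N(A)$ if and only if it meets $A^0$.*

*Proof.* By homogeneity, normality means that $m_K\le0$ on $A$. This holds if $K$ meets $A^0$. Otherwise, weak\* separation gives $b\in B$ that annihilates $A^0$ and has $m_K(b)>0$. Since $A$ is closed, $b\in A$. ∎

Let $U$ be the closed unit ball of $B^*$, and let $J=\partial(\frac12\|\cdot\|^2)$ be the duality map of $B$. For $\varepsilon>0$ and $0\le\lambda\le1$, put
$$J_\varepsilon b=\{j\in B^*:\|j\|\le\|b\|+\varepsilon,\ \langle b,j\rangle\ge\|b\|^2-\varepsilon\},$$
$$P_\varepsilon(b,\lambda)=Lb+\lambda J_\varepsilon b+\varepsilon U.$$
These sets are nonempty, convex and weak\* compact. If $(b_n)$ is bounded and $\varepsilon_n\to0$, then (1) and (2) give, uniformly in $w\in P_{\varepsilon_n}(b_n,\lambda)$,
$$p(w)\ge q(b_n)+\big(\lambda-\tfrac12\lambda^2\big)\|b_n\|^2-o(1),\qquad
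\|w-Lb_n\|\le\lambda\|b_n\|+o(1).\tag{4}$$

In the next two lemmas, $g:B\to\mathbb R$ is continuous, convex and differentiable, and
$$h=q+\tfrac\lambda2\|\cdot\|^2-g.$$

**Lemma 8.** *If $a\in A$ minimizes $h+\varepsilon\|\cdot-a\|$ on $A$, then $K=g'(a)-P_\varepsilon(a,\lambda)$ is normal to $A$ at $a$.*

*Proof.* Let $a+v\in A$. Choose $j\in J(a+v)$, and choose $e\in\varepsilon U$ with $\langle v,e\rangle=\varepsilon\|v\|$. If $\|v\|$ is small, then $j\in J_\varepsilon a$. The convexity of $g$ and of $\frac12\|\cdot\|^2$ gives
$$0\le h(a+v)-h(a)+\varepsilon\|v\|\le\langle v,La+\lambda j+e-g'(a)\rangle+\tfrac12\|v\|^2 .$$
Thus $m_K(v)\le\frac12\|v\|^2$. ∎

**Lemma 9.** *Let $A$ be closed with $0\in A$, and let $g$ be positively homogeneous of degree 2. Suppose that*
$$\inf_{a\in A\setminus\{0\}}h(a)/\|a\|^2=0.$$
*Then there are unit vectors $u_n\in\mathbb R_+A$ and numbers $\varepsilon_n\downarrow0$ such that $h(u_n)\to0$ and $g'(u_n)-P_{\varepsilon_n}(u_n,\lambda)\in\mathcal N(A)$.*

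*Proof.* Let $0<\varepsilon<\frac12$. Some dilate $A'$ of $A$ contains a unit vector $a_0$ with $h(a_0)\le\varepsilon^2$. Since $h\ge0$ on $A'$, Ekeland's principle gives $a\in A'$ that minimizes $h+\varepsilon\|\cdot-a\|$ on $A'$, with $h(a)\le\varepsilon^2$ and $\|a-a_0\|\le\varepsilon$. In particular $\|a\|\ge\frac12$.

By homogeneity, $u=a/\|a\|$ minimizes $h+2\varepsilon\|\cdot-u\|$ on $A'/\|a\|$, and $0\le h(u)\le4\varepsilon^2$. Apply Lemma 8 and let $\varepsilon\downarrow0$. ∎

## 4. Automatic positivity, maximality and type (NI)

### Proof of Theorem 2

The argument adapts the penalization method of [13]. Suppose that $d\notin A$ and $A\cup\{d\}$ is positive. After a translation, $d=0$. Then $q\ge0$ on $A$ and $\operatorname{dist}(0,A)>0$.

Apply Ekeland's principle to $q+\frac14\|\cdot\|^2$ on $A$, with a fixed starting point and $\varepsilon=1/n$. The resulting points $a_n$ are bounded, because $q\ge0$ on $A$. By Lemma 8, the sets $K_n=-P_{1/n}(a_n,\frac12)$ are normal. By (4), uniformly in $k\in K_n$,
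$$p(k)-\tfrac\theta2\|k\|^2\ge\tfrac38(1-3\theta)\|a_n\|^2-o(1).$$
The right side is positive for large $n$, contrary to the hypothesis. ∎

### Proof of Theorem 1, (i)⇒(ii)

*Positivity.* Translate an arbitrary point of $A$ to $0$. We must show that $q\ge0$ on $A$. If this fails, hypopositivity gives
$$\lambda:=\sup_{a\in A\setminus\{0\}}\frac{-2q(a)}{\|a\|^2}\in(0,1).$$
Lemma 9 applies with this $\lambda$ and $g=0$. By (4), on the normal sets $-P_{\varepsilon_n}(u_n,\lambda)$ we have
$$p\ge h(u_n)+\tfrac12\lambda(1-\lambda)-o(1).$$
This contradicts (N) for large $n$.

*Maximality.* Apply Theorem 2 with $\theta=0$.

*Type (NI).* Let $c\in B^*$ and put
$$h(b)=p(Lb-c)=q(b)-\langle b,c\rangle+p(c).$$
Suppose that $\mu=\inf_Ah>0$, and fix $a_0\in A$ with $h(a_0)\le\frac32\mu$. For $\varepsilon>0$, let $a$ be given by Ekeland's principle. Then $\varepsilon\|a-a_0\|\le\mu/2$.

By Lemma 8 with $\lambda=0$, the set $K=c-La+\varepsilon U$ is normal. By (2),
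$$\inf_Kp\ge\mu-\varepsilon\|La-c\|-\tfrac12\varepsilon^2\ge\tfrac\mu2-\varepsilon\|La_0-c\|-\tfrac12\varepsilon^2.$$
For small $\varepsilon$ this contradicts (N). ∎

## 5. The duality formula

**Proposition 10.** *If $A$ is closed and positive, then $D_A\ge S_A$.*

*Proof.* Fix $c\in B^*$ and translate an arbitrary point of $A$ to $0$. It suffices to show that
$$D_A(c)\ge s:=\sup_{t\ge0,\ a\in A}\big[t\langle a,c\rangle-t^2q(a)\big].$$
If $s=0$, then $c\le0$ on $A$. So $\{c\}$ is normal at $0$, and $D_A(c)\ge0$.

Now let $0<\sigma<s\le\infty$, and put
$$g(b)=\frac{\langle b,c\rangle_+^2}{4\sigma},\qquad
\lambda=\sup_{a\in A\setminus\{0\}}\frac{2(g(a)-q(a))}{\|a\|^2}.$$
There are $t>0$ and $a\in A$ with
$$t\langle a,c\rangle>\sigma+t^2q(a)\ge2t\sqrt{\sigma q(a)}.$$
Hence $g(a)>q(a)$, and $\lambda>0$. On the other hand, the definition of $s$ gives $q(a)\ge\langle a,c\rangle_+^2/(4s)$ for all $a\in A$, where $1/\infty=0$. Hence $\lambda\le\frac12\|c\|^2(1/\sigma-1/s)$. So $\lambda\le1$ once $\sigma$ is close enough to $s$.

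For such $\sigma$, apply Lemma 9 and put $\tau_n=\langle u_n,c\rangle_+/(2\sigma)$. Then $g'(u_n)=\tau_nc$ and
$$\sigma\tau_n^2=g(u_n)=q(u_n)+\tfrac\lambda2+o(1).$$
Since $q(u_n)\ge0$, we have $\liminf\tau_n>0$. For large $n$, therefore,
$$K_n=c-\tau_n^{-1}P_{\varepsilon_n}(u_n,\lambda)\in\mathcal N(A).$$
By (4) and the inequality $\lambda-\frac12\lambda^2\ge\frac\lambda2$,
$$\inf_{k\in K_n}p(c-k)\ge\tau_n^{-2}\big[q(u_n)+\tfrac\lambda2-o(1)\big]=\sigma-o(1).$$
Thus $D_A(c)\ge\sigma$. Let $\sigma\uparrow s$. ∎

For the reverse inequality, we strengthen (NI) from a single functional to a compact convex set of functionals, with a norm bound that is independent of $A$.

**Lemma 11.** *Let $A$ be maximally positive of type (NI), with $0\in A$. Let $\Gamma>0$, let $C\subset\Gamma U$ be nonempty, convex and weak\* compact, and let $0<\lambda\le1$. Then*
$$\sup\{m_C(a)-q(a):a\in A,\ \|a\|\le1+2\Gamma/\lambda\}\ge\inf_Cp-\tfrac12\lambda\Gamma^2 .$$

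*Proof.* We use two standard facts of convex analysis. First, if $G$ is proper and convex and $b$ minimizes $G-tq$, then $tLb\in\partial G(b)$. This follows by taking directional derivatives. Second, the subdifferential of a finite sum of convex functions, all but one of them finite and continuous, is the sum of their subdifferentials.

*Step 1: a convex representation.* Let $f$ be the supremum of all continuous affine functions that are at most $q$ on $A$, and put $F=f-q$. This is the familiar largest representative function of Fitzpatrick's theory.

For each $a\in A$, the function $b\mapsto q(b)-q(b-a)$ is one of these affine functions. Hence $F=0$ on $A$ and, by maximality, $F>0$ off $A$. Taking $a=0$ shows that $f\ge0$.

Type (NI) and (1) give
$$f^*(w)\ge\sup_{a\in A}[\langle a,w\rangle-q(a)]\ge p(w)\qquad(w\in B^*).$$
Therefore, whenever $w\in\partial f(b)$,
$$p(w-Lb)\le f^*(w)-\langle b,w\rangle+q(b)=-F(b).\tag{5}$$

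*Step 2: an error bound.* We claim that
$$\operatorname{dist}(b_0,A)\le\sqrt{2F(b_0)}\qquad(b_0\in B).\tag{6}$$
Bounds of this kind are known [15, 16]; we include a proof for the present setting.

If (6) fails, choose $\varepsilon$ with $\sqrt{F(b_0)}/\operatorname{dist}(b_0,A)<\varepsilon<1/\sqrt2$. Apply Ekeland's principle to $\sqrt F$ on $B$, starting at $b_0$. The resulting point $b$ satisfies $\|b-b_0\|<\operatorname{dist}(b_0,A)$, so $0<F(b)<\infty$. For all $x\in B$,
$$F(x)-F(b)\ge2\sqrt{F(b)}\big(\sqrt{F(x)}-\sqrt{F(b)}\big)\ge-2\varepsilon\sqrt{F(b)}\,\|x-b\|.$$
By the two facts above, there is $w\in\partial f(b)$ with $\|w-Lb\|\le2\varepsilon\sqrt{F(b)}$. Now (5) and (2) give $F(b)\le2\varepsilon^2F(b)<F(b)$, a contradiction.

*Step 3: penalization.* Put
$$H_n=nF+f-m_C+\tfrac\lambda2\|\cdot\|^2=(n+1)f-nq-m_C+\tfrac\lambda2\|\cdot\|^2.$$
This function is lower semicontinuous, $H_n(0)=0$, and
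$$H_n(b)\ge nF(b)-\Gamma\|b\|+\tfrac\lambda2\|b\|^2.$$
Ekeland's principle gives $b_n$ with $H_n(b_n)\le0$ that minimizes $H_n+\frac1n\|\cdot-b_n\|$ on $B$. It follows that $\|b_n\|\le2\Gamma/\lambda$ and $nF(b_n)\le\Gamma^2/(2\lambda)$. By (6), $\operatorname{dist}(b_n,A)\to0$.

The function $-m_C$ is the support function of $-C$. So the optimality condition at $b_n$ reads
$$(n+1)(w_n-Lb_n)+Lb_n-c_n+\lambda j_n+e_n=0,$$
where $w_n\in\partial f(b_n)$, $j_n\in Jb_n$, $\|e_n\|\le1/n$, and $c_n\in C$ satisfies $\langle b_n,c_n\rangle=m_C(b_n)$. By (5), (1) and (2),
$$\begin{aligned}
0&\ge p(Lb_n-c_n+\lambda j_n+e_n)\\
&=q(b_n)-m_C(b_n)+\lambda\|b_n\|^2+p(c_n-\lambda j_n)+o(1)\\
&\ge q(b_n)-m_C(b_n)+\inf_Cp+\lambda\big(\tfrac12\|b_n\|^2-\Gamma\|b_n\|\big)+o(1)\\
&\ge q(b_n)-m_C(b_n)+\inf_Cp-\tfrac12\lambda\Gamma^2+o(1).
\end{aligned}$$
Since $m_C-q$ is uniformly continuous on bounded sets, we may replace $b_n$ by points $a_n\in A$ with $\|a_n-b_n\|\to0$. ∎

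### End of the proof of Theorem 1

*(ii)⇒(iii).* By Proposition 10, it remains to prove $D_A\le S_A$. Let $c\in B^*$, and let $K$ be normal to $A$ at a point which we translate to $0$. Put $C=K-c$ and choose $\Gamma>0$ with $C\subset\Gamma U$. Fix $\lambda\in(0,1]$ and $\eta>0$, and put $R=1+2\Gamma/\lambda$.

If $t$ is large, normality gives $m_K(v)\le\eta R$ for all $v\in tA$ with $\|v\|\le R$. For these $v$ we have $-v\in t(A-A)$, so
$$m_C(v)-q(v)=m_K(v)+\langle-v,c\rangle-q(-v)\le\eta R+S_A(c).$$
Lemma 11, applied to $tA$, yields
$$\inf_{k\in K}p(c-k)\le S_A(c)+\eta R+\tfrac12\lambda\Gamma^2 .$$
Let $\eta\to0$, and then let $\lambda\to0$.

*(iii)⇒(i).* A positive set is hypopositive and has $S_A(0)=0$. Hence $D_A(0)=0$, which gives (N).

Finally, by (2),
$$S_A(c)\ge\sup_{t\ge0,\ a,a'\in A}\big[t\langle a-a',c\rangle-\tfrac12t^2\|a-a'\|^2\big]=\tfrac12\operatorname{Lip}(c|_A)^2.$$
This proves Theorem 1. Formula (3) follows from Lemma 7 and the Hahn–Banach identity $\|c|_A\|=\operatorname{dist}(c,A^0)$. ∎

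## 6. Proof of Corollary 3

We use two published facts; see [8] and [12, Chapter 2].

* **Fuzzy sum rule.** Let $X$ be Asplund, let $A\subset X$ be closed, and let $\psi$ be a convex Lipschitz function with a local minimum on $A$. For every $\varepsilon>0$ there are a Fréchet normal $n$ to $A$ at some point, and a subgradient $w$ of $\psi$ at some point, with $\|n+w\|\le\varepsilon$.
* **Non-Asplund spaces.** Every non-Asplund space contains a nonempty proper closed subset all of whose Fréchet normals are zero.

The "only if" part of the corollary follows from Theorem 1 by taking singletons in (N).

For the "if" part, let $A$ be the graph of $T$. Multiply the norm of $E$ by a constant $t$ with $t^2>2r$. This makes $A$ hypopositive, and it does not affect $q$, $p$ or normality.

Let $K$ be normal to $A$ at $a$, and let $\varepsilon>0$. The function
$$\psi=-m_K(\cdot-a)+\varepsilon\|\cdot-a\|$$
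has a local minimum on $A$ at $a$, and its subgradients lie in $-K+\varepsilon U$. Since $E\times E^*$ is Asplund, some Fréchet normal $n$ to $A$ satisfies $\operatorname{dist}(n,K)\le2\varepsilon$. By hypothesis $p(n)\le0$. Letting $\varepsilon\to0$ and using (2), we obtain $\inf_Kp\le0$. So Theorem 1 applies.

If $E$ is not Asplund, take $\Omega\subset E$ as in the second fact. Then $\Omega\times\{0\}$ is closed and monotone but not maximal. Its Fréchet normals have the form $(0,y^{**})$, and $p$ vanishes on them. If $E^*$ is not Asplund, use $\{0\}\times\Omega$ with $\Omega\subset E^*$ in the same way. ∎

## 7. Proof of Theorem 4

It suffices to prove that $A^{\dagger\dagger}$ is monotone. Indeed, the closed subspace $A^\dagger$ then satisfies the hypotheses of the theorem over the space $E^*$. It is therefore maximally monotone of type (NI) by Theorem 1, and we can iterate.

Identify $B^{**}$ with $E^{**}\times E^{***}$. The definitions give $A^{\dagger\dagger}=A^{00}$. Let $L^*:B^{**}\to B^*$ be the adjoint operator of $L$. We first show that
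$$\langle L^*z,z\rangle\ge0\qquad(z\in A^{00}).\tag{7}$$

The bounded symmetric form $\langle a,La'\rangle$ is positive semidefinite on $A$. Hence it equals $(Va\,|\,Va')$ for some bounded linear map $V$ from $A$ into a Hilbert space. By Goldstine's theorem, $z$ is the weak\* limit of a bounded net $(a_\alpha)$ in $A$. Passing to a subnet, we may assume that $Va_\alpha$ converges weakly to some $u$. Then
$$\langle L^*z,z\rangle=\lim_\alpha\lim_\beta\langle a_\beta,La_\alpha\rangle=\|u\|^2,$$
which proves (7).

Now let $z=(x^{**},x^{***})\in A^{00}$, and put $w=L^*z=(x^{***}|_E,\,x^{**})$. Directly from the pairings,
$$\langle w,z\rangle=p(w)+\langle x^{**},x^{***}\rangle .\tag{8}$$
Applying (7) to $z-\widehat a$, for $a\in A$, gives
$$\langle w,z\rangle-2\langle a,w\rangle+2q(a)\ge0.$$
Thus $\langle w,z\rangle\ge2S_A(w)$, and in particular $S_A(w)$ is finite. By (3), $p(w)\le S_A(w)$. Substituting both inequalities in (8), we obtain
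$$\langle x^{**},x^{***}\rangle\ge S_A(w)\ge0 .$$
So the linear subspace $A^{\dagger\dagger}$ is monotone. ∎

## 8. The index formula and reflexivity

### Proof of Theorem 5(a)

The subspace $M^0$ has codimension at most $\dim(M/A)$ in $A^0$. Hence $\kappa(A)\le\kappa(M)+\dim(M/A)$.

For the reverse inequality, it suffices to show that $\kappa(A)\ge\kappa(M)+1$ whenever $A\ne M$. The general case then follows by adjoining vectors of $M$ to $A$ one at a time.

Let $V\subset M^0$ be a finite-dimensional subspace, possibly zero, on which $p$ is positive definite. Choose $\lambda\in(0,1]$ with $p\ge\lambda\|\cdot\|^2$ on $V$, and choose $d\in M\setminus A$.

Since $q\ge0$ on $d+A$, we can apply Ekeland's principle to $q+\frac\lambda2\|\cdot\|^2$ on $d+A$, starting at $d$, with $\varepsilon=1/n$. This gives a bounded sequence $b_n\in d+A$ with $\|b_n\|\ge\operatorname{dist}(d,A)>0$. By Lemmas 8 and 7, there are
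$$w_n\in A^0\cap P_{1/n}(b_n,\lambda).$$
For $v\in V$ we have $\langle Lb_n,\widetilde Lv\rangle=\langle b_n,v\rangle=0$, because $b_n\in M$. Hence, by (4), uniformly in $v\in V$,
$$\begin{aligned}
p(w_n+v)&\ge p(w_n)-\|w_n-Lb_n\|\,\|v\|+\lambda\|v\|^2\\
&\ge p(w_n)-\frac{\|w_n-Lb_n\|^2}{4\lambda}\ \ge\ \frac\lambda4\|b_n\|^2-o(1).
\end{aligned}$$
For large $n$, therefore, $p>0$ on $w_n+V$. Thus $w_n\notin V$, and $p$ is positive definite on $V+\mathbb Rw_n\subset A^0$. ∎

### Proof of Theorem 5(b)

*Upper bound.* Let $M$ be linear and maximally monotone, and let $p$ be positive definite on a subspace $V\subset M^0$. Suppose that $0\ne Lb\in V$. Then $q(b)=p(Lb)>0$, and $q(b-a)=q(b)+q(a)\ge0$ for all $a\in M$. By maximality $b\in M$. But then $2q(b)=\langle b,Lb\rangle=0$, a contradiction.

Hence $V$ meets $L(B)=E^*\times\widehat E$ only at $0$, and $\dim V\le\dim(E^{**}/E)$.

*Lower bound.* Let $k$ be an integer with $1\le k\le\dim(E^{**}/E)$. Choose $\xi_1,\dots,\xi_k\in E^{**}$ and $\varphi_1,\dots,\varphi_k\in E^{***}$ such that each $\varphi_i$ vanishes on $\widehat E$ and $\langle\xi_j,\varphi_i\rangle=\delta_{ij}$.

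We use a $k$-fold version of James's construction of triangular sequences [9]. Recall Helly's lemma: given $\xi\in X^{**}$ and a finite subset of $X^*$, some $x\in X$ with $\|x\|\le\|\xi\|+1$ agrees with $\xi$ on that subset. For $n=1,2,\dots$, use it to choose in turn:

* $g_n^i\in E^*$ agreeing with $\varphi_i$ on all $\xi_j$ and on all $x_m^j$ with $m<n$;
* $x_n^j\in E$ agreeing with $\xi_j$ on all $g_m^i$ with $m\le n$.

These sequences are bounded, and
$$\langle x_m^j,g_n^i\rangle=\begin{cases}\delta_{ij},&n\le m,\\0,&n>m.\end{cases}$$
Put $f_n^i=g_1^i-g_n^i-g_{n+1}^i$. With $\operatorname{sgn}0=0$, we obtain
$$\langle x_m^j,f_n^i\rangle=\delta_{ij}\operatorname{sgn}(n-m).\tag{9}$$

Let $a_n^i=(x_n^i,f_n^i)\in B$. By (9), for all indices,
$$\langle a_m^j,La_n^i\rangle=\langle x_m^j,f_n^i\rangle+\langle x_n^i,f_m^j\rangle=0.$$
So $q$ vanishes on the linear span of the $a_n^i$. By Zorn's lemma, this span lies in a subspace $M$ that is maximal among monotone linear subspaces.

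The subspace $M$ is maximally monotone, as in [13, Lemma 3.3]. Indeed, if $M\cup\{b\}$ is monotone, then $q(tb-a)=t^2q(b-a/t)\ge0$ for $a\in M$ and $t\ne0$. So $M+\mathbb Rb$ is monotone, and $b\in M$. In particular, $M$ is closed.

For $b\in M$ and all real $t$,
$$0\le q(b+ta_n^i)=q(b)+t\langle b,La_n^i\rangle.$$
Hence $La_n^i\in M^0$. Fix a free ultrafilter on $\mathbb N$, and let $c_i=(f^i,\eta_i)$ be the weak\* limit along it of the bounded sequence $La_n^i=(f_n^i,\widehat{x_n^i})$. Since $M^0$ is weak\* closed, $c_i\in M^0$. By (9),
$$\langle f^i,\eta_j\rangle=\lim_m\lim_n\langle x_m^j,f_n^i\rangle=\delta_{ij}.$$
Consequently $p\big(\sum_it_ic_i\big)=\sum_it_i^2$, and $\kappa(M)\ge k$. ∎

### Proof of Corollary 6

The equivalence of (i) and (ii) is immediate from Theorem 5(b).

If $E$ is reflexive, then $L$ is onto. Every maximally monotone set $A$ satisfies $\inf_{a\in A}q(a-b)\le0$ for all $b\in B$, so it is of type (NI).

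If $E$ is not reflexive, take $M$ and $c_1$ from the preceding construction with $k=1$. By (1),
$$p(La-c_1)=q(a)+1\ge1\qquad(a\in M).$$
So $M$ is a maximally monotone linear relation that is not of type (NI). ∎
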